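\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{defn*}{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CD}{\mathrm{CD}}
\newcommand{\CDD}{\mathrm{CDD}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Int}{\mathrm{int}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\I}{\mathcal{I}}
\newcommand{\GL}{\mathcal{GL}^\flat}
\newcommand{\J}{\mathcal{I}^\flat}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\brac}[1]{\left(#1\right)}

\numberwithin{equation}{section}

\begin{document}

\title{The optimal Curvature-Dimension-Diameter isoperimetric profile below the topological dimension}
\author{Claude}
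\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the best possible isoperimetric inequality on $n$-dimensional weighted Riemannian manifolds satisfying the Curvature-Dimension-Diameter condition $\CDD(\rho,N,D)$, for every $n\geq 2$ and every generalized dimension $N<n$. For $N<1$ we prove that E.~Milman's lower bound is sharp in each topological dimension, and we find the missing model spaces for $N\in(0,1)$ and $D<\infty$, some of which carry an atom. For $N=1$ and $\rho\geq 0$ we obtain a new inequality, with optimal profile $\min(v,1-v)/D$. In all other cases no isoperimetric inequality holds, however small the diameter. We also characterize equality in the entire range. As an application, the best Cheeger constant under $\CDD(0,N,D)$ is $2/D$ for $N\leq 1/2$ and $(1-N)^{1-1/N}/D$ for $1/2\leq N\leq 1$.
\end{abstract}

\section{Introduction}

Throughout, $(M^n,g)$ is a complete connected oriented Riemannian manifold of dimension $n\geq 2$, whose boundary is either empty or $C^2$. As in \cite{M1}, we view $M$ as the closure of a geodesically convex domain $\Int(M)$ in a smooth complete manifold. It carries a probability measure $\mu=\Psi\, vol_g$, where $\Psi$ is positive and $C^2$ up to the boundary.

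\begin{defn*}[Curvature-Dimension-Diameter condition]
For $N\in(-\infty,n)$, set:
\[
\Ric_{g,\mu,N}:=\Ric_g-\nabla^2\log\Psi+\frac{1}{n-N}\,\nabla\log\Psi\otimes\nabla\log\Psi .
\]
Given $\rho\in\Real$ and $D\in(0,\infty]$, the condition $\CD(\rho,N)$ means that $\Ric_{g,\mu,N}\geq\rho g$. The condition $\CDD(\rho,N,D)$ requires in addition that $\mathrm{diam}(M)\leq D$.
\end{defn*}

These conditions become weaker as $N$ increases in $(-\infty,n)$. Write $\mu^+(A):=\liminf_{r\to0+}\mu(A_r\setminus A)/r$, where $A_r$ is the open $r$-neighborhood of the Borel set $A$, and let $\I(M,g,\mu)(v):=\inf\set{\mu^+(A)\,;\,\mu(A)=v}$ be the isoperimetric profile.

\begin{defn*}[Optimal Isoperimetric Profile]
For $v\in(0,1)$:
\[
\I^n_{\rho,N,D}(v):=\inf\set{\I(M^n,g,\mu)(v)\;;\;(M^n,g,\mu)\text{ satisfies }\CDD(\rho,N,D)} .
\]
\end{defn*}

In the traditional range $N\in[n,\infty]$, the corresponding function was computed for all $n\geq2$ by E.~Milman \cite{M1}, extending theorems of Gromov--L\'evy \cite{Gro}, Bakry--Ledoux \cite{BL} and Bayle \cite{Bay}. In this work we compute it for all other values of $N$.

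\subsection{Previous Results}

Let $N<1$ and $\delta:=\rho/(N-1)$. Denote by $s_\delta$ and $c_\delta$ the solutions of $h''+\delta h=0$ with $s_\delta(0)=c_\delta'(0)=0$ and $s_\delta'(0)=c_\delta(0)=1$. For $H\in\Real$ put $h_H:=c_\delta+\frac{H}{N-1}s_\delta$. Define $J_H:=h_H^{N-1}$ on the component of $\set{h_H>0}$ containing the origin, and $J_H:=+\infty$ elsewhere. Let $\Delta_D$ be the set of pairs $a,b>0$ with $a+b=D$ when $D<\infty$, and let $\Delta_\infty:=\set{(\infty,\infty)}$. The Gromov--L\'evy profile of \cite{M2} is:
\begin{equation}\label{eq:GL}
\GL_{\rho,N,D}(v):=\inf_{(a,b)\in\Delta_D,\;H\in\Real}\max\brac{\frac{v}{\int_{-a}^0J_H(t)\,dt},\frac{1-v}{\int_0^bJ_H(t)\,dt}} .
\end{equation}

The main theorem of \cite{M2} (Theorem 1.3 there) gives $\I^n_{\rho,N,D}\geq\GL_{\rho,N,D}$ for $N<1$; see Klartag \cite{Kla} for another approach. When $N\leq0$ or $D=\infty$, the same paper expresses this bound through one-dimensional model densities, which shows that it is sharp for one-dimensional spaces. The $\cosh$ model corresponding to $\rho>0$, $D=\infty$ had been emulated in dimension $n$ by Kolesnikov--Milman \cite{KM}.

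This leaves three questions. The first is whether the bound is sharp in general when $n\geq2$. The second is what happens for $N\in(0,1)$ and $D<\infty$, where the usual models give the wrong answer \cite[Remark 1.5]{M2}. The third is whether a diameter bound yields any inequality for $N\in[1,n)$; the counterexample in \cite[Subsection 7.4]{M2} concerns $D=\infty$.

\subsection{The Optimal Profile}

We abbreviate $\hat v:=\min(v,1-v)$, and read $1/\infty$ as $0$.

\begin{thm}[Optimal Curvature-Dimension-Diameter Isoperimetric Inequality]\label{thm:main}
For all $n\geq2$, $N<n$, $\rho\in\Real$, $D\in(0,\infty]$ and $v\in(0,1)$:
\[
\I^n_{\rho,N,D}(v)=\begin{cases}
\GL_{\rho,N,D}(v) & N<1,\\
\hat v/D & N=1,\ \rho\geq0,\\
0 & N=1,\ \rho<0,\\
0 & 1<N<n.
\end{cases}
\]
The infimum defining $\I^n_{\rho,N,D}(v)$ does not change if $M$ is required to be diffeomorphic to a closed ball, or, when $n\geq3$, to the sphere $S^n$.
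\end{thm}

The inequality ``$\geq$'' in the first line is Milman's. Our contribution is the reverse inequality and the other three lines. Note that positive curvature brings no improvement at $N=1$, whereas any negative lower bound destroys the inequality.

The threshold $N=1$ has a Euclidean precedent. For convex domains in $\Real^n$, the $\CD(0,1)$ condition says that $\Psi^{-1/(n-1)}$ is convex. For such densities, Chandrasekaran--Deshpande--Vempala \cite{CDV} proved the lower bound $\hat v/D$ by localization, and they showed that beyond this exponent the constant may be exponentially small in $n$. On manifolds, $N=1$ was shown by Wylie \cite{Wyl} to be critical for the splitting theorem.

\subsection{Model Spaces for $N\in(0,1)$}

Let $N\in(0,1)$ and $D<\infty$. Set $\ell_\delta:=\pi/\sqrt\delta$ if $\delta>0$, and $\ell_\delta:=\infty$ otherwise. For $D\leq\ell_\delta$, call a probability measure on an interval of length $D$ a \emph{flat model} if its density is $h^{N-1}$, where $h$ solves $h''+\delta h=0$ and is positive in the interior of the interval. Let $\J_{\rho,N,D}(v)$ be the infimum of the boundary measures of half-lines of measure $v$ in flat models. This is the Flat profile of \cite{M2}.

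\begin{thm}\label{thm:model}
Let $N\in(0,1)$ and $D<\infty$. If $D>\ell_\delta$ then $\I^n_{\rho,N,D}\equiv0$. If $D\leq\ell_\delta$ then:
\[
\I^n_{\rho,N,D}(v)=\min\brac{\J_{\rho,N,D}(v),\;C_{\rho,N,D}\,\hat v},\qquad
C_{\rho,N,D}:=\min_{0<\xi<D}\frac{s_\delta(\xi)^{N-1}}{\int_\xi^Ds_\delta(t)^{N-1}dt}>0 .
\]
\end{thm}

For small $\hat v$ the second term is the smaller one (Remark \ref{rem:atom}). It is then the boundary measure of an interval $(\xi,D]$ in a model of a new kind: the density $s_\delta^{N-1}$ on $[0,D]$ together with a \emph{point mass at the origin}. For $\rho=0$ the constant is explicit.

\begin{cor}\label{cor:Cheeger}
Let $D<\infty$, and set $\gamma_N:=(1-N)^{1-1/N}$ for $N\in(0,1)$ and $\gamma_1:=1$.
\begin{enumerate}
\item If $\hat v\leq N\leq1$ then $\I^n_{0,N,D}(v)=\gamma_N\hat v/D$. In particular, this holds for all $v\in(0,1)$ when $N\in[1/2,1]$.
\item The best linear Cheeger constant under $\CDD(0,N,D)$ is:
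\[
\inf_{v\in(0,1)}\frac{\I^n_{0,N,D}(v)}{\hat v}=\begin{cases}2/D & N\leq1/2,\\ \gamma_N/D & 1/2\leq N\leq1.\end{cases}
\]
\end{enumerate}
\end{cor}

For $N\leq0$, the lower bound $1/D$ is due to Bobkov \cite{Bob} in Euclidean space and to Milman \cite[Subsection 5.6]{M2} on manifolds. The latter left open whether $2/D$ holds there. By Corollary \ref{cor:Cheeger} it does, and it continues to hold exactly up to $N=1/2$.

\subsection{Equality}

\begin{thm}\label{thm:equality}
Let $(M^n,g,\mu)$ satisfy $\CDD(\rho,N,D)$ with $N<n$. The following are equivalent:
\begin{enumerate}
\item $\I(M,g,\mu)(v)=\I^n_{\rho,N,D}(v)$ for some $v\in(0,1)$.
\item $\I(M,g,\mu)(v)=\I^n_{\rho,N,D}(v)$ for all $v\in(0,1)$.
\item $N<1$, $\rho>0$, $D=\infty$, and for some weighted $(n-1)$-dimensional manifold $(Y,g_Y,\mu_Y)$, the interior of $M$ is isometric, as a weighted manifold, to:
\[
\brac{\Real\times Y,\;\;dt^2+\cosh^2(\kappa t)\,g_Y,\;\;\cosh^{N-1}(\kappa t)\,dt\otimes\mu_Y},\qquad\kappa:=\sqrt{\frac{\rho}{1-N}} .
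\]
\end{enumerate}
\end{thm}

For $N<-1$, $\rho>0$, $D=\infty$ and $\partial M=\emptyset$, this splitting is a theorem of Mai \cite{Mai}. That proof goes through the equality case of the Poincar\'e inequality, which is the source of the restriction $N<-1$. We argue directly from the Heintze--Karcher inequality, in the spirit of Morgan's treatment of $N=\infty$ \cite[Theorem 18.7]{Mor}.

\medskip

All of our results rest on one identity for the weighted Jacobian of a normal map. In Section \ref{sec:lower} it gives the lower bounds. In Section \ref{sec:sharp} we show that, conversely, every one-dimensional density which strictly satisfies the resulting constraint is approximated by $n$-dimensional manifolds. Thickening a one-dimensional model is the method of \cite[Section 5]{M1}, and thin warped products also appear in \cite{KM,Wyl}. The point here is that one construction handles all parameters at once. Sections \ref{sec:model} and \ref{sec:equality} treat model spaces and equality.

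\section{Lower Bounds}\label{sec:lower}

\subsection{Isoperimetric Minimizers}

We use the following consequence of Geometric Measure Theory, established in \cite[Section 2]{M1} and used in the same way in \cite[Section 3]{M2}. It involves no curvature assumption.

\begin{thm}\label{thm:GMT}
For each $v\in(0,1)$ there is an open set $A\subset\Int(M)$ with $\mu(A)=v$ such that $\Sigma:=\overline{\partial A\cap\Int(M)}$ is $\mu$-null, and a relatively open $C^2$ hypersurface $S\subset\Sigma\cap\Int(M)$ with outer unit normal $\nu$, such that:
\begin{enumerate}
\item The measure $\sigma:=\Psi\,vol_S$ has total mass $\I(M,g,\mu)(v)$.
\item The generalized mean curvature $\mathrm{div}_S\,\nu+\nu(\log\Psi)$ equals a constant $H$ on $S$.
\item Every $p\in\Int(M)\setminus\Sigma$ is joined to $S$ by a geodesic in $\Int(M)$ of length $d(p,\Sigma)$, which is therefore normal to $S$.
\end{enumerate}
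\end{thm}

Fix $v$ and write $I:=\I(M,g,\mu)(v)$. Let $u$ be the signed distance from $\Sigma$, negative on $A$. It extends from $\Int(M)$ to a $1$-Lipschitz function on $M$. Hence $a_0:=\sup(-u)$ and $b_0:=\sup u$ are positive, and $a_0+b_0\leq\mathrm{diam}(M)$.

For $x\in S$ set $F(x,t):=\exp_x(t\nu(x))$. Let $(-a(x),b(x))$ be the maximal interval on which $F(x,t)\in\Int(M)$ and $u(F(x,t))=t$, so that $a(x)\leq a_0$ and $b(x)\leq b_0$. Define the weighted Jacobian $W_x$ by $F^*\mu=W_x(t)\,d\sigma(x)\,dt$. We have $W_x(0)=1$ and $W_x'(0)=H$. Moreover $W_x>0$ on $(-a(x),b(x))$, since a normal geodesic does not minimize distance beyond a focal point. By (3) and the area formula:
\begin{equation}\label{eq:cover}
v\leq\int_S\int_{-a(x)}^0W_x(t)\,dt\,d\sigma(x),\qquad 1-v\leq\int_S\int_0^{b(x)}W_x(t)\,dt\,d\sigma(x).
\end{equation}
In particular, $I=\sigma(S)>0$.

\subsection{The Jacobian Identity}

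Define the quadratic form:
\[
Q_N(\theta,\eta):=\frac{(\eta-\theta)^2}{n-N}-\frac{\theta^2}{n-1} .
\]
Expanding the squares, one checks that:
\begin{align}
Q_N(\theta,\eta)&=-\frac{\eta^2}{N-1}+\frac{N-1}{(n-1)(n-N)}\brac{\theta-\frac{n-1}{N-1}\,\eta}^2\qquad(N\neq1),\label{eq:QN}\\
Q_1(\theta,\eta)&=\frac{\eta(\eta-2\theta)}{n-1}.\label{eq:Q1}
\end{align}

Fix $x\in S$. Let $\II_t$ be the shape operator of the parallel hypersurface at $F(x,t)$, let $\theta(t)$ be its trace, and let $\II_t^\circ$ be its traceless part. Put $\eta:=(\log W_x)'$, so that $\eta-\theta=\partial_t\log\Psi(F(x,t))$. The Riccati equation reads $\theta'=-\abs{\II_t^\circ}^2-\theta^2/(n-1)-\Ric_g(\partial_tF,\partial_tF)$. Adding $(\eta-\theta)'=\nabla^2\log\Psi(\partial_tF,\partial_tF)$, we obtain:
\begin{equation}\label{eq:identity}
-\eta'+Q_N(\theta,\eta)=\Ric_{g,\mu,N}(\partial_tF,\partial_tF)+\abs{\II_t^\circ}^2 .
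\end{equation}

Suppose that $N<1$ and that $\CD(\rho,N)$ holds. By (\ref{eq:QN}) and (\ref{eq:identity}), $-\eta'-\eta^2/(N-1)\geq\rho$. Equivalently, $h=W_x^{1/(N-1)}$ satisfies $h''+\delta h\geq0$, and Sturm comparison yields:
\begin{equation}\label{eq:HK}
W_x\leq J_H\quad\text{on }(-a(x),b(x)).
\end{equation}
This is the generalized Heintze--Karcher estimate of \cite[Theorem 2.1]{M2}. Together with (\ref{eq:cover}), it gives Milman's bound $I\geq\GL_{\rho,N,D}(v)$.

\subsection{The Endpoint $N=1$}

At $N=1$ the Jacobian is no longer dominated by a model, but it is still unimodal. The differential inequality below is a form of the one found by Wylie \cite[Section 3]{Wyl}.

\begin{prop}\label{prop:N1}
If $(M^n,g,\mu)$ satisfies $\CDD(0,1,D)$ with $D<\infty$, then $\I(M,g,\mu)(v)>\hat v/D$ for all $v\in(0,1)$.
\end{prop}

\begin{proof}
By (\ref{eq:Q1}) and (\ref{eq:identity}), $\eta'\leq q\eta$ for the continuous function $q:=(\eta-2\theta)/(n-1)$. Thus $\eta(t)\exp(-\int_0^tq)$ is non-increasing, and it equals $H$ at $t=0$.

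If $H\leq0$, then $\eta\leq0$ and hence $W_x\leq1$ on $[0,b(x))$, for every $x\in S$. So (\ref{eq:cover}) gives $1-v\leq I\,b_0$. If $H\geq0$, then likewise $W_x\leq1$ on $(-a(x),0]$, and $v\leq I\,a_0$. Both $a_0$ and $b_0$ are strictly less than $D$, and the claim follows.
\end{proof}

This establishes all the lower bounds in Theorem \ref{thm:main}.

\section{Sharpness in Every Dimension}\label{sec:sharp}

\subsection{Admissible Densities}

Fix $n\geq2$, $N<n$ and $\rho\in\Real$. The following definition is suggested by (\ref{eq:identity}).

\begin{defn*}
Let $J$ be a smooth positive function on a compact interval, and set $\eta:=(\log J)'$. We say that $J$ is \emph{admissible} if there is a smooth function $\theta$ on that interval with:
\[
R:=-\eta'+Q_N(\theta,\eta)>\rho .
\]
\end{defn*}

\begin{lem}\label{lem:admissible}
$J$ is admissible in each of the following cases:
\begin{enumerate}
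\item $N<1$, and $h:=J^{1/(N-1)}$ satisfies $h''+\delta h>0$.
\item $N=1$, and $-\eta'>\rho$ at every zero of $\eta$.
\item $1<N<n$, and $J$ is arbitrary.
\end{enumerate}
\end{lem}

\begin{proof}
In case (1), take $\theta=\frac{n-1}{N-1}\eta$. By (\ref{eq:QN}), $R=(1-N)h''/h>\rho$. In case (2), take $\theta=-\Lambda\eta$, so that $R=-\eta'+(1+2\Lambda)\eta^2/(n-1)$. By compactness, $R>\rho$ for large $\Lambda$. In case (3) the coefficient of $\theta^2$ in $Q_N$ is positive, so a large constant $\theta$ will do.
\end{proof}

\begin{prop}\label{prop:realize}
Let $J$ be admissible on $[-a,b]$, where $a,b>0$ and $a+b<D$. Let $v\in(0,1)$ and $I>0$ satisfy:
\begin{equation}\label{eq:masses}
\int_{-a}^0J\,dt\geq\frac{v\,J(0)}{I},\qquad\int_0^bJ\,dt\geq\frac{(1-v)J(0)}{I} .
\end{equation}
Then there are smooth weighted manifolds $(M_j^n,g_j,\mu_j)$ satisfying $\CDD(\rho,N,D)$ with $\limsup_j\I(M_j,g_j,\mu_j)(v)\leq I$. They may be taken diffeomorphic to a closed ball, or, if $n\geq3$, to $S^n$.
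\end{prop}

\begin{proof}
After shrinking the interval and rescaling $J$, we may assume that equality holds in (\ref{eq:masses}) and that $J(0)=I$. Then $J$ is a probability density giving mass $v$ to $[-a,0]$.

We will construct manifolds $M_j$ with a $1$-Lipschitz function $t:M_j\to[-a,b]$, whose law has a continuous density $f_j$, such that $f_j\to J$ boundedly, and locally uniformly in $(-a,b)$. This suffices. Indeed, if $\mu_j(\set{t<t_j})=v$ then $t_j\to0$, and $\mu_j^+(\set{t<t_j})\leq f_j(t_j)\to I$.

Let $\theta$ be as in the definition of admissibility. Define $\varphi>0$ and $V$ on $[-a,b]$ by:
\[
\varphi(t):=\exp\brac{\frac{1}{n-1}\int_0^t\theta},\qquad J=\varphi^{n-1}e^{-V}.
\]
Then $V'=\theta-\eta$, and so:
\begin{equation}\label{eq:R}
-(n-1)\frac{\varphi''}{\varphi}+V''+\frac{(V')^2}{n-N}=R>\rho .
\end{equation}

We need a concave cut-off function. Given $\lambda_-,\lambda_+>0$, set $\lambda:=\min(\lambda_-,\lambda_+)$ and:
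\[
e_-(t):=e^{-\lambda_-(t+a)},\qquad e_+(t):=e^{-\lambda_+(b-t)},\qquad w:=(1-e_-)(1-e_+).
\]
Thus $w$ has simple zeros at the two endpoints, $0<w<1$ between them, and $w\to1$ locally uniformly in $(-a,b)$ as $\lambda\to\infty$. We compute:
\begin{align*}
1-w&=e_-(1-e_+)+e_+(1-e_-)+e_-e_+,\\
w'&=\lambda_-e_-(1-e_+)-\lambda_+e_+(1-e_-),\\
-w''&=\lambda_-^2e_-(1-e_+)+\lambda_+^2e_+(1-e_-)+2\lambda_-\lambda_+e_-e_+ .
\end{align*}
It follows that on $[-a,b]$:
\begin{equation}\label{eq:w}
-w''\geq\lambda\abs{w'},\qquad -w''\geq\lambda^2(1-w)>0 .
\end{equation}
We always assume that $\lambda>2\max\abs{\varphi'/\varphi}$. Below, $C$ denotes constants depending only on $n$, $\varphi$ and $V$.

\medskip
\noindent\textbf{Balls.} On $[-a,b]\times\Real^{n-1}$, with coordinates $(t,y)$, consider:
\[
g:=dt^2+\varphi(t)^2\abs{dy}^2,\qquad\Psi:=\exp\brac{-V(t)-K\abs{y}^2/2}.
\]
Along the axis $\set{y=0}$ the tensor $\Ric_{g,\mu,N}$ is diagonal. Its eigenvalue in the direction $\partial_t$ is $R$, by (\ref{eq:R}). Its eigenvalue in the $y$-directions is:
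\[
\frac{K}{\varphi^2}-\frac{\varphi''}{\varphi}-(n-2)\frac{(\varphi')^2}{\varphi^2}+V'\frac{\varphi'}{\varphi} .
\]
Fix $K$ so that this exceeds $\rho$. By continuity, $\Ric_{g,\mu,N}\geq\rho g$ in a neighborhood of the axis.

For small $\eps>0$ let $M:=\set{G\leq0}$, where $G:=\abs{y}^2/\eps^2-w(t)$. This is a smooth ball contained in that neighborhood. We check that its boundary is strictly convex. Let $Z=\tau\partial_t+X$, with $X\in\Real^{n-1}$, be a non-zero vector tangent to $\partial M$, so that $2\,y\cdot X/\eps^2=w'\tau$. Extending $Z$ with constant coefficients, we have $\nabla_ZZ=2\tau(\varphi'/\varphi)X-\varphi\varphi'\abs{X}^2\partial_t$. Hence:
\[
\nabla^2G(Z,Z)=\brac{\frac{2}{\eps^2}-\varphi\varphi'w'}\abs{X}^2+\brac{-w''-2\frac{\varphi'}{\varphi}w'}\tau^2 .
\]
By (\ref{eq:w}), this is positive when $\eps$ is small enough in terms of $\lambda_\pm$. A compact manifold with strictly convex boundary is geodesically convex. Travelling through the axis, we also see that $\mathrm{diam}(M)\leq a+b+2\eps\max\varphi<D$ for small $\eps$.

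Normalize $\mu$ to be a probability measure on $M$. The density of the law of $t$ is proportional to:
\[
J(t)\int_{\abs{y}^2\leq\eps^2w(t)}e^{-K\abs{y}^2/2}\,dy .
\]
As $\eps\to0$ it converges uniformly to the normalization of $Jw^{(n-1)/2}$. Letting $\lambda\to\infty$, with $\eps$ sufficiently small at each step, we obtain the required sequence.

\medskip
\noindent\textbf{Spheres ($n\geq3$).} Choose $\lambda_\pm$ and $\eps$ so that:
\begin{equation}\label{eq:poles}
\varphi(-a)\,w'(-a)=-\varphi(b)\,w'(b)=2/\eps .
\end{equation}
The first equality says that $\varphi(-a)\chi(\lambda_-)=\varphi(b)\chi(\lambda_+)$, where $\chi(x):=x/(1-e^{-(a+b)x})$. It therefore has solutions with $\lambda\to\infty$, and along these $\eps\to0$. On $(-a,b)\times S^{n-1}$ set:
\[
g:=\frac{dt^2}{w}+\Phi^2g_{S^{n-1}},\qquad\Phi:=\eps\sqrt w\,\varphi,\qquad\Psi:=e^{-V(t)} .
\]
Let $r$ be arclength, $dr=dt/\sqrt w$, and denote $d/dr$ by a dot. Since $\ddot t=w'(t)/2$, the function $t$ extends to a smooth even function of $r$ at each end. Consequently $\Phi=\eps\,\dot t\,\varphi(t)$ extends to a smooth odd function, with $\abs{\dot\Phi}=1$ at the ends by (\ref{eq:poles}). So $g$ and $\Psi$ are smooth on the sphere $S^n$ obtained by adding two poles.

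The diameter of this sphere is the distance $\int_{-a}^bw^{-1/2}dt$ between the poles, which tends to $a+b<D$. The function $t$ is $1$-Lipschitz because $w\leq1$, and its law has density proportional to $Jw^{(n-2)/2}$. It remains to verify $\CD(\rho,N)$ for large $\lambda$.

The tensor $\Ric_{g,\mu,N}$ is again diagonal. We have:
\[
\dot\Phi=\eps\brac{\tfrac12w'\varphi+w\varphi'},\qquad
\frac{\ddot\Phi}{\Phi}=\frac{w''}{2}+\frac32w'\frac{\varphi'}{\varphi}+w\frac{\varphi''}{\varphi},\qquad
\ddot V=wV''+\tfrac12w'V' .
\]
By (\ref{eq:R}) and (\ref{eq:w}), the radial eigenvalue satisfies, for large $\lambda$:
\[
-(n-1)\frac{\ddot\Phi}{\Phi}+\ddot V+\frac{\dot V^2}{n-N}\;\geq\;wR-\frac{n-1}{2}w''-C\abs{w'}\;\geq\;wR+(1-w)\frac{\lambda^2}{2}\;\geq\;\rho .
\]
The tangential eigenvalue is:
\begin{equation}\label{eq:tangential}
(n-2)\frac{1-\dot\Phi^2}{\Phi^2}-\frac{\ddot\Phi}{\Phi}+\dot V\frac{\dot\Phi}{\Phi} .
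\end{equation}
Since $\dot V\dot\Phi/\Phi=V'(w'/2+w\varphi'/\varphi)$, the sum of the last two terms is at least $-w''/2-C\abs{w'}-C\geq-C$ for large $\lambda$.

To estimate the first term, note that $w'\leq e_-\,w'(-a)$. Using (\ref{eq:poles}) and $\lambda_->2\max\abs{\varphi'/\varphi}$, we get:
\[
\frac{\eps}{2}w'\varphi\leq e_-\frac{\varphi(t)}{\varphi(-a)}\leq\sqrt{e_-}\leq1-\frac{1-e_-}{2}\leq1-\frac w2 .
\]
Symmetrically, $-\frac\eps2w'\varphi\leq1-\frac w2$. Hence $\abs{\dot\Phi}\leq1-w/4$ for small $\eps$, and so $(1-\dot\Phi^2)/\Phi^2\geq1/(4\eps^2\varphi^2)$. As $n\geq3$, the expression (\ref{eq:tangential}) tends uniformly to $+\infty$. This completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The lower bounds were obtained in Section \ref{sec:lower}. Let $I$ be any number larger than the asserted value. By Proposition \ref{prop:realize}, it is enough to find an admissible $J$ satisfying (\ref{eq:masses}) on an interval of length less than $D$.

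\medskip
\noindent\textbf{Case 1: $N<1$.} By (\ref{eq:GL}) and monotone convergence, there are $H\in\Real$ and finite $a,b>0$ with $a+b<D$ such that:
\[
\int_{-a}^0J_H\,dt>\frac vI,\qquad\int_0^bJ_H\,dt>\frac{1-v}{I} .
\]
Let $k:=J_H^{1/(N-1)}$. This function equals $h_H$ between the roots of $h_H$ adjacent to the origin, and vanishes beyond them. It is continuous, and its corners are convex, so $k''+\delta k\geq0$ on $\Real$ in the sense of distributions.

Take smooth compactly supported mollifiers $\zeta_j\geq0$ and a number $\omega$ with $\omega^2+\delta>0$, and set:
\[
k_j:=k*\zeta_j+j^{-1}\cosh(\omega t).
\]
Then $k_j$ is smooth and positive, $k_j''+\delta k_j>0$, and $k_j\to k$ pointwise. By Lemma \ref{lem:admissible}, $k_j^{N-1}$ is admissible on $[-a,b]$. Since $k_j(0)\to1$, Fatou's lemma shows that it satisfies (\ref{eq:masses}) for large $j$.

\medskip
\noindent\textbf{Case 2: $N=1$, $\rho\geq0$.} Reflecting $J$ interchanges $v$ and $1-v$ in (\ref{eq:masses}), so we may assume that $v\leq1/2$. As $I>v/D$, we can choose $a>v/I$ and $b>0$ with $a+b<D$. The function $J(t)=1+e^{jt}/j$ is admissible, because $\eta$ has no zeros. Furthermore $J\geq1$, while $J(0)\to1$ and $\int_0^bJ\,dt\to\infty$ as $j\to\infty$. So (\ref{eq:masses}) holds for large $j$.

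\medskip
\noindent\textbf{Case 3: $N=1$ and $\rho<0$, or $1<N<n$.} Take any $a,b>0$ with $a+b<D$, and $J(t)=\exp(jt^4)$. The only zero of $\eta=4jt^3$ is the origin, where $\eta'=0$. Thus $J$ is admissible in both situations. We have $J(0)=1$, and both integrals in (\ref{eq:masses}) tend to infinity with $j$.
\end{proof}

\section{Model Spaces}\label{sec:model}

Let $N<1$. For fixed $(a,b)\in\Delta_D$ write:
\[
m_-(H):=\int_{-a}^0J_H\,dt,\qquad m_+(H):=\int_0^bJ_H\,dt .
\]
For each $t$, the map $H\mapsto J_H(t)\in(0,\infty]$ is continuous and monotone (cf.\ \cite[Lemma 3.1]{M2}). Consequently $m_+$ is non-decreasing and $m_-$ is non-increasing, strictly so where they are finite. Both are lower semi-continuous, by Fatou's lemma.

\begin{proof}[Proof of Theorem \ref{thm:model}]
By Theorem \ref{thm:main}, we have to compute $\GL_{\rho,N,D}$. If $D>\ell_\delta$, then both integrals in (\ref{eq:GL}) are infinite for $a=b=D/2$ and $H=0$, so the profile vanishes.

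Assume that $D\leq\ell_\delta$. Since $N>0$, the function $s_\delta^{N-1}$ is integrable on $(0,D)$. The ratio defining $C_{\rho,N,D}$ is continuous and positive, and it tends to infinity at both ends of $(0,D)$. So its minimum is attained and is positive.

\medskip
\noindent\textbf{Upper bound.} Take a half-line of measure $v$ in a flat model. After a reflection and a translation, it is the half-line to the left of the origin, and the density is proportional to some $J_H$. Both terms in (\ref{eq:GL}) then equal its boundary measure. Hence $\GL_{\rho,N,D}\leq\J_{\rho,N,D}$.

Next, given $\xi\in(0,D)$, choose $H$ with $h_H(t)=s_\delta(\xi+t)/s_\delta(\xi)$. For $a\in(\xi,D)$ and $b=D-a$ we have $m_-(H)=\infty$. Letting $a\downarrow\xi$, we obtain:
\[
\GL_{\rho,N,D}(v)\leq(1-v)\,\frac{s_\delta(\xi)^{N-1}}{\int_\xi^Ds_\delta^{N-1}\,dt} .
\]
By reflection, the same holds with $v$ in place of $1-v$.

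\medskip
\noindent\textbf{Lower bound.} Fix $(a,b)\in\Delta_D$. By monotonicity, for every $H_0\in\Real$:
\begin{equation}\label{eq:minmax}
\inf_{H\in\Real}\max\brac{\frac{v}{m_-(H)},\frac{1-v}{m_+(H)}}\geq\min\brac{\frac{v}{m_-(H_0)},\frac{1-v}{m_+(H_0)}} .
\end{equation}
Define $H_\pm$ by $h_{H_+}(t)=s_\delta(b-t)/s_\delta(b)$ and $h_{H_-}(t)=s_\delta(a+t)/s_\delta(a)$. Then:
\[
H_+-H_-=(1-N)\frac{s_\delta(D)}{s_\delta(a)s_\delta(b)}\geq0 .
\]
For $H\in[H_-,H_+]$ we have $h_H>0$ on $(-a,b)$. On this range $m_\pm$ are finite and continuous, by domination with the integrable function $J_{H_-}+J_{H_+}$.

Suppose that $v/m_-(H_0)=(1-v)/m_+(H_0)$ for some $H_0\in[H_-,H_+]$. The common value is $1/\int_{-a}^bJ_{H_0}dt$, which is the boundary measure of a half-line of measure $v$ in a flat model. So the right-hand side of (\ref{eq:minmax}) is at least $\J_{\rho,N,D}(v)$.

Otherwise, one of the two terms is the smaller one on all of $[H_-,H_+]$. If it is $v/m_-$, we take $H_0=H_+$, and the right-hand side of (\ref{eq:minmax}) equals:
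\[
\frac{v}{m_-(H_+)}=v\,\frac{s_\delta(b)^{N-1}}{\int_b^Ds_\delta^{N-1}\,dt}\geq C_{\rho,N,D}\,v .
\]
If it is $(1-v)/m_+$, then $H_0=H_-$ gives the lower bound $C_{\rho,N,D}(1-v)$ in the same way.
\end{proof}

\begin{rem}\label{rem:atom}
The densities of the flat models are uniformly bounded away from zero. Indeed, place the interval at $[0,D]$ and normalize $\max h=1$. If $D<\ell_\delta$, then $h$ is a non-negative combination of $s_\delta(t)$ and $s_\delta(D-t)$, and if $D=\ell_\delta$ it is a multiple of $s_\delta$. In both cases $h\geq c\min(s_\delta(t),s_\delta(D-t))$ with $c=c(\delta,D)>0$, which bounds $\int_0^Dh^{N-1}dt$ from above. Therefore $\inf_v\J_{\rho,N,D}(v)>0$, and the optimal profile is exactly linear near $0$ and near $1$. We also see that for $\rho<0$, it is positive at $D=\ell_\delta$ and drops to zero as soon as $D>\ell_\delta$.
\end{rem}

\begin{proof}[Proof of Corollary \ref{cor:Cheeger}]
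(1) The case $N=1$ is contained in Theorem \ref{thm:main}. Let $N\in(0,1)$, and assume by symmetry that $v\leq1/2$. The minimum of $N\xi^{N-1}/(D^N-\xi^N)$ is attained at $(\xi/D)^N=1-N$, which gives $C_{0,N,D}=\gamma_N/D$. By Theorem \ref{thm:model}, it remains to show that $\J_{0,N,D}(v)\geq\gamma_Nv/D$ when $v\leq N$.

Consider a flat model with density $f=h^{N-1}$, where $h$ is affine. Suppose that the half-line to the left of the origin has measure $v$, and let $I:=f(0)$. Use the signed mass $z=\int_0^tf\in(-v,1-v)$ as a coordinate, and put $p:=1/N$. As $h^N$ is an affine function of $z$, we have $f=I(1+kz)^{1-p}$ for some $k\in[-\frac{1}{1-v},\frac1v]$. Since $D=\int dz/f$, it follows that:
\[
D\,I=\Theta(k),\qquad\text{where}\quad\Theta(k):=\int_{-v}^{1-v}\max(1+kz,0)^{p-1}\,dz\quad(k\in\Real).
\]
Let $\psi(x):=(1+x)^p/(px)$ for $x>0$. Its minimum is $\gamma_N$, attained at $x=N/(1-N)$. By direct integration:
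\[
\Theta(k)=v\,\psi(\abs{k}v)\quad\text{for }k\leq-\tfrac{1}{1-v},\qquad\Theta(k)=(1-v)\,\psi(k(1-v))\quad\text{for }k\geq\tfrac1v .
\]
If $N\geq1/2$, then $\Theta$ is concave on $[-\frac{1}{1-v},\frac1v]$, and it is at least $\gamma_Nv$ at both endpoints. If $N<1/2$, then $\Theta$ is convex and $C^1$ on $\Real$. The assumption $v\leq N$ places $k_0:=-N/((1-N)v)$ in $(-\infty,-\frac{1}{1-v}]$. Hence $\Theta'(k_0)=0$, and $\Theta\geq\Theta(k_0)=\gamma_Nv$ everywhere. In both cases $I\geq\gamma_Nv/D$, as required.

(2) For $N\in[1/2,1]$ this follows from (1). For $N\leq1/2$, the $\CD(0,N)$ condition implies $\CD(0,1/2)$, and $\gamma_{1/2}=2$. Conversely, taking $H=0$ and $a=b$ in (\ref{eq:GL}) shows that $\I^n_{0,N,D}(1/2)\leq1/D$.
\end{proof}

\section{The Equality Case}\label{sec:equality}

\begin{proof}[Proof of Theorem \ref{thm:equality}]
Assume (3). By \cite[Theorem 1.3 and Section 4]{M2}, $\GL_{\rho,N,\infty}$ is the profile of half-lines for the normalized density $\cosh^{N-1}(\kappa t)$ on $\Real$. Testing the sets $\set{t<t_1}$ therefore yields (2). Trivially, (2) implies (1).

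Assume (1), and use the notation of Section \ref{sec:lower}. Since $I>0$, Theorem \ref{thm:main} and Proposition \ref{prop:N1} exclude $N\geq1$. So $N<1$ and $I=\GL_{\rho,N,D}(v)$.

Call a geodesic \emph{calibrated} if $u$ increases along it at unit speed. Two calibrated geodesics which pass through the same point of $\Int(M)$, away from their endpoints, have the same tangent there. Otherwise, following one and then the other would produce a minimizing curve with a corner.

\medskip
\noindent\textbf{Step 1: almost every normal geodesic is extremal.} Choose $(a,b)\in\Delta_D$ with $a\geq a_0$ and $b\geq b_0$, and define $m_\pm$ as in Section \ref{sec:model}. By (\ref{eq:cover}) and (\ref{eq:HK}):
\[
v\leq I\,m_-(H),\qquad 1-v\leq I\,m_+(H).
\]
Suppose that the first inequality is strict. By lower semi-continuity, it stays strict when $H$ is slightly increased. Such an increase makes the second one strict as well, so that $\GL_{\rho,N,D}(v)<I$, a contradiction. The same argument applies to the second inequality, and hence both are equalities.

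Recall that $J_H>0$ everywhere. We conclude that $\int_{-a}^bJ_H\,dt=1/I<\infty$, and that for all $x$ in a set $S'\subset S$ of full measure:
\begin{equation}\label{eq:extremal}
a(x)=a,\qquad b(x)=b,\qquad W_x=J_H\text{ on }(-a,b).
\end{equation}
The map $F$ is $C^1$, so it sends null sets to null sets. By Theorem \ref{thm:GMT}(3), the set $F(S'\times(-a,b))$ thus has full measure in $M$.

\medskip
\noindent\textbf{Step 2: $D=\infty$.} Suppose to the contrary that $D<\infty$, and consider the $C^1$ maps $P_-:=F(\cdot,-a)$ and $P_+:=F(\cdot,b)$ from $S$ to the ambient manifold. Because $N<1$, the function $J_H$ is bounded away from zero on $[-a,b]$. By (\ref{eq:extremal}), the differentials of $P_\pm$ are then injective at each point of $S'$. Hence $P_+(S')$ has positive $(n-1)$-dimensional Hausdorff measure, and each fiber of $P_-|_{S'}$ is discrete, and so countable.

Fix $p\in P_-(S')$. For $q\in P_+(S')$ we have $u(q)-u(p)=D\geq d(p,q)$. So a minimizing geodesic from $p$ to $q$ has length $D$ and is calibrated. Let $U$ be the compact set of initial unit vectors of the calibrated geodesics of length $D$ in $M$ starting at $p$. Since $P_+(S')\subset\exp_p(D\,U)$, the set $U$ has positive measure in the unit sphere. Therefore the cone:
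\[
E:=\set{\exp_p(tX)\;;\;X\in U,\ 0<t<D}
\]
has positive volume. On the other hand, almost every point of $E$ is of the form $F(x,t)$ with $x\in S'$ and $t\in(-a,b)$. The two calibrated geodesics through such a point coincide, so $P_-(x)=p$. Up to a null set, $E$ is thus covered by countably many geodesics. This is impossible for $n\geq2$.

\medskip
\noindent\textbf{Step 3: splitting.} We now have $a=b=\infty$, and $J_H$ is integrable on $\Real$. So $h_H$ has no root, and it is neither a constant nor an exponential. This forces $\rho>0$ and:
\[
h_H(t)=\frac{\cosh(\kappa(t+t_0))}{\cosh(\kappa t_0)}\quad\text{for some }t_0\in\Real .
\]
As $S'$ is dense in $S$, by continuity $F(x,\cdot)$ is a calibrated line in $M$ with $W_x=J_H$ for every $x\in S$. Consequently $F$ is a local diffeomorphism on $S\times\Real$, and its image lies in $\Int(M)$. It is injective, because $u(F(x,t))=t$ and distinct calibrated lines cannot meet.

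The image of $F$ contains $\Int(M)\setminus\Sigma$, which is dense. Let $z\in\Sigma\cap\Int(M)$. Passing to a limit, we find a calibrated line through $z$. Its points near $z$, other than $z$ itself, lie in $\Int(M)\setminus\Sigma$, so this line is one of the lines $F(x,\cdot)$. It follows that $F:S\times\Real\to\Int(M)$ is a diffeomorphism.

Finally, $\eta=(N-1)h_H'/h_H$ satisfies $-\eta'-\eta^2/(N-1)=\rho$. By (\ref{eq:QN}) and (\ref{eq:identity}):
\[
\brac{\Ric_{g,\mu,N}(\partial_tF,\partial_tF)-\rho}+\abs{\II_t^\circ}^2+\frac{1-N}{(n-1)(n-N)}\brac{\theta-(n-1)\frac{h_H'}{h_H}}^2=0 .
\]
All three terms are non-negative, so they all vanish. Thus $\II_t=(h_H'/h_H)\,\mathrm{Id}$, which integrates to $F^*g=dt^2+h_H(t)^2\,g|_S$. Moreover $F^*\mu=h_H(t)^{N-1}\,dt\otimes\sigma$. Translating $t$ by $t_0$, and rescaling the metric and the measure on $Y:=S$, we obtain (3).
\end{proof}

\section{Concluding Remarks}

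\subsection{Spaces attaining equality}

Alternative (3) of Theorem \ref{thm:equality} occurs for every $n\geq2$ and $N<1$. Take hyperbolic space of curvature $-\kappa^2$, with density proportional to $\cosh^{N-n}(\kappa r)$, where $r$ is the distance from a point $o$. The total mass is finite because $N<1$. Since $\nabla^2\cosh(\kappa r)=\kappa^2\cosh(\kappa r)\,g$, we have:
\[
\Ric_{g,\mu,N}=-(n-1)\kappa^2g+(n-N)\kappa^2g=\rho g .
\]
Fermi coordinates around a totally geodesic hyperplane through $o$ put this space in the required form.

\subsection{Closed surfaces}

For $n=2$, the examples in Theorem \ref{thm:main} are discs with convex boundary. The construction of spheres used the first term of (\ref{eq:tangential}), which vanishes in that dimension. We do not know whether, for some values of the parameters, closed surfaces satisfy a better inequality than surfaces with boundary.

\end{document}
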